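# Rescaling thresholds for loose paths of every length and for one forbidden intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Łuczak and Polcyn found two classes of hypergraphs in which one additional edge forces the maximum degree to jump by a factor of order $n$. They proposed two generalisations, and we decide both. For 3-graphs with no loose path of length $\ell$, such a jump occurs for every $\ell\ge3$, at $\frac{t}{4(t+1)}n^2+O(n)$ edges, where $t=\lfloor(\ell-1)/2\rfloor$. For $4r$-graphs in which no two edges share exactly $2r-1$ vertices, the predicted jump at $\binom{\lfloor n/2\rfloor}{2r}$ edges occurs if and only if $r\le3$.

## 1. Introduction

Throughout, $H$ is a uniform hypergraph on an $n$-element set $V$, with $|H|$ edges and maximum degree $\Delta(H)$. We assume that $n$ is large. Implied constants depend only on the fixed parameter $\ell$ or $d$.

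The *loose path* $P_\ell$ consists of $\ell$ triples, where consecutive triples share one vertex and all other pairs are disjoint. Call a $2d$-graph *$d$-admissible* if no two edges share exactly $d-1$ vertices. The *thick clique* consists of all unions of $d$ out of $\lfloor n/2\rfloor$ fixed disjoint pairs. It has maximum degree $O(n^{d-1})$, and it is $d$-admissible when $d$ is even.

### Previous results

The largest $P_\ell$-free 3-graph has $(\lfloor\frac{\ell-1}2\rfloor+o(1))\binom n2$ edges [9]. The largest $d$-admissible hypergraph has $\binom{n-d}{d}$ edges [3]. In both cases, some vertex of the extremal hypergraph lies in a constant fraction of the edges.

Łuczak and Polcyn [1] proved that $\Delta(H)\ge n^2/32-n$ if $H$ is $P_3$-free with at least $n^2/8+1$ edges, or 2-admissible with more than $\binom{\lfloor n/2\rfloor}2$ edges. Just below these thresholds the maximum degree can be $O(n)$. In their final section they made two predictions.

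- **(A)** For every $\ell\ge3$, the transition for $P_\ell$ occurs at about $n^2/8$ edges.
- **(B)** For every $d=2r$, the transition for $d$-admissible hypergraphs occurs at $\binom{\lfloor n/2\rfloor}d$ edges.

The strongest result towards (B) that I know is due to Łuczak, Polcyn and Reiher [2]. As a case of a more general theorem, they show that $|H|>\binom{\lfloor n/2\rfloor}d$ forces $\Delta(H)\ge|H|/6$, provided that *all* the intersection sizes $1,3,\dots,d-1$ are forbidden. I know of no earlier result on (A) for $\ell\ge4$.

### New results

**Theorem 1.** Let $\ell\ge3$ and $t=\lfloor(\ell-1)/2\rfloor$. There are constants $c,C>0$ and integers
$$m_\ell(n)=\frac{t}{4(t+1)}\,n^2+O(n)$$
with the following properties. Some $P_\ell$-free 3-graph has $m_\ell(n)$ edges and maximum degree at most $Cn$. Every $P_\ell$-free 3-graph with more than $m_\ell(n)$ edges has maximum degree greater than $cn^2$.

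So a one-edge jump occurs for every length, but the location predicted in (A) is correct only for $\ell\le4$.

**Theorem 2.** Let $d\in\{4,6\}$. There is $c>0$ such that every $d$-admissible $H$ with $|H|\ge\binom{\lfloor n/2\rfloor}d$ either is a thick clique or has $d$ vertices that lie together in at least $cn^d$ edges.

For general $d$, let $\theta_d$ be the supremum of $\limsup |H_n|/\binom nd$ over all sequences of $d$-admissible hypergraphs with $\Delta(H_n)=o(n^d)$. Prediction (B) would give $\theta_d=2^{-d}$ for even $d$.

**Theorem 3.** For every $d\ge3$,
$$\frac1{\mathrm e\,d^2}<\frac{(1-1/d)^{d-1}}{d^2}\le\theta_d\le\frac1{d^2}.$$
The lower bound is given by hypergraphs of maximum degree $O(n^{d-1})$. Moreover, $\theta_3=(2\sqrt3-3)/9$.

Since $\mathrm e\,d^2<2^d$ for $d\ge8$, Theorems 2 and 3 together with [1] show that **(B) holds exactly for $r=1,2,3$**. For large $r$ it fails by an exponential factor.

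We do not determine the best constants $c$, the linear term of $m_\ell(n)$, or the exact value of $\theta_d$ for $d=5$ and $d\ge7$.

Theorems 2 and 3 build on the delta-system method of Frankl and Füredi [3]. For $k$-graphs with forbidden intersection $l$, their classification of intersection structures requires $k\ge2l+3$ (see [6] and [7, Lemma 9]). Our case is $k=2l+2$. We show that the structures arising there are matroids, and we count their bases.

## 2. Loose paths: proof of Theorem 1

Put $a=t/(4(t+1))$. Note that $2t+1\le\ell\le2t+2$.

### Construction

Partition $V$ into $V_0,\dots,V_t$, with $|V_i|=2\lfloor n/(2t+2)\rfloor$ for $i<t$. Split each $V_i$ with $i<t$ into pairs. The edges are all triples formed by one such pair in $V_i$ and one vertex of $V_j$, where $j>i$. There are $\frac12\sum_{i<j}|V_i||V_j|=an^2-O(1)$ edges, and all degrees are at most $n$.

No edge separates a pair in $V_0$. Hence an edge meeting $V_0$ can only be an end edge of a loose path. Deleting these end edges and using induction on $t$, we see that every loose path has length at most $2t<\ell$.

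It now suffices to prove the following.

**Proposition 4.** There is $c>0$ such that every $P_{2t+2}$-free $H$ with $|H|\ge an^2-n$ and $\Delta(H)\le cn^2$ satisfies $|H|\le an^2+O(n)$ and $\Delta(H)=O(n)$.

Indeed, we may then define $m_\ell(n)$ as the largest size of a $P_\ell$-free 3-graph with maximum degree at most $cn^2$.

### Proof of Proposition 4

**Heights.** Let $K=4t+6$, which exceeds the number of vertices of $P_{2t+2}$. Put $L_0=V$. Let $L_{i+1}$ consist of the vertices $v$ for which there are $K$ edges, pairwise meeting exactly in $v$, each containing a vertex of $L_i\setminus\{v\}$. By induction, $L_0\supseteq L_1\supseteq\cdots$.

From a vertex of $L_{t+1}$ we could greedily grow two paths of length $t+1$ that together form $P_{2t+2}$. So $L_{t+1}=\emptyset$. Define the *height* $h(v)=\max\{i:v\in L_i\}$, and now write $V_i=h^{-1}(i)$.

Since $v\notin L_{h(v)+1}$, a maximal family of edges as above gives a set $N(v)\not\ni v$ of size less than $2K$. This set meets every edge that contains $v$ and another vertex of height at least $h(v)$. Write $v\to u$ if $u\in N(v)$.

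Call $x$ and $y$ *mates* if $x\to y\to x$. Let $M[x]$ consist of $x$ and its mates. Then $|M[x]|\le2K$, and a bounded set meets $M[x]$ for only $O(1)$ vertices $x$.

**Three kinds of edges.** An edge is *local* if one of its vertices reaches the other two along arcs inside the edge. There are $O(n)$ local edges.

If every vertex of an edge has an out-neighbour in it, the edge is local. So a non-local edge $xyz$ has a vertex $z$ with no out-neighbour in it. Then $h(z)>h(x),h(y)$. We call $z$ the *top* and $x,y$ the *lower* vertices. Both lower vertices have out-neighbours in the edge, which leaves two possibilities:

- a *twin edge*, whose only arcs are $x\to y\to x$;
- a *star edge*, whose only arcs are $x\to z$ and $y\to z$.

For $U\subseteq V$, let $d_U(z)$ be the number of in-neighbours of $z$ in $U$. The number of star edges with both lower vertices in $U$ is at most
$$\sum_z\min\{cn^2,d_U(z)^2\}\le\sqrt c\,n\sum_zd_U(z)\le2K\sqrt c\,n|U|.\tag{1}$$

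**Counting twin edges.** Let $\Gamma$ be the graph of pairs $xz$ such that $z$ is the top and $x$ a lower vertex of some twin edge. Each twin edge gives two such pairs, and each pair comes from fewer than $2K$ twin edges.

Only $O(n)$ pairs come from more than one twin edge. Otherwise the bipartite graph of these pairs, with lower ends and tops in separate copies of $V$, has a subgraph whose minimum degree is a large constant. In it we greedily find a path $z_0x_1z_1\dots x_{t+1}z_{t+1}$ such that all the sets $\{z_i\}$ and $M[x_i]$ are pairwise disjoint. Choose distinct mates $y_i,y_i'$ of $x_i$ with $z_{i-1}x_iy_i\in H$ and $x_iy_i'z_i\in H$. These edges form $P_{2t+2}$, a contradiction.

Call a pair *missing* if its ends have different heights and it is not in $\Gamma$. Let $\mu$ be the number of missing pairs. The number of twin edges is at most
$$\frac{|\Gamma|}2+O(n)=an^2-\frac14\sum_{i=0}^t\Big(|V_i|-\frac n{t+1}\Big)^2-\frac\mu2+O(n).\tag{2}$$

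Put $\gamma=1/(4t+4)$. Let $U$ be the set of vertices in more than $\gamma n$ missing pairs, so that $\mu\ge\gamma n|U|/2$. Combine (2) with $|H|\ge an^2-n$ and with (1) applied to $V$. For small $c$ this gives $|V_i|\ge3\gamma n$ for all $i$, and $|U|\le\gamma n$. Hence each $v\notin U$ has at least $\gamma n$ $\Gamma$-neighbours in $V_i\setminus U$ for every $i\ne h(v)$.

This has the following consequence.

$(*)$ *If $x\notin U$ and $W$ is a bounded set disjoint from $M[x]$, then there is a loose path of length $t$ that avoids $W$ and contains $x$ in its first edge only.*

To build it, start at $x$. If $h(x)<t$, first follow a twin edge to a vertex of $V_t\setminus(U\cup W)$. Then descend through the heights $t-1,\dots,0$ along twin edges. At each step choose a $\Gamma$-neighbour $x'\notin U$ such that $M[x']$ avoids $W$ and all earlier vertices. Keep the first $t$ edges.

**The remaining star edges.** Fix $z$, and suppose that some star edge $xyz$ has top $z$ and $x\notin U$. Neither $y$ nor $z$ is a mate of $x$, so $(*)$ gives a path $P$ from $x$ avoiding $y$ and $z$. Put $W=V(P)\cup\{y\}$.

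Let $x'y'z$ be any star edge with top $z$ and $x'\notin U$. Suppose that $y'\notin W$ and $M[x']\cap W=\emptyset$. Then $(*)$ gives a path from $x'$ avoiding $W\cup\{y',z\}$. The two paths and the two star edges form $P_{2t+2}$, which is impossible.

So every such star edge has a lower vertex in the bounded set $\bigcup_{w\in W}M[w]$. Its other lower vertex is an in-neighbour of $z$. Summing over $z$, only $O(n)$ star edges have a lower vertex outside $U$.

By (1) and (2), for small $c$,
$$|H|\le an^2-\tfrac14\gamma n|U|+2K\sqrt c\,n|U|+O(n)\le an^2-\tfrac18\gamma n|U|+O(n).$$
This proves the bound on $|H|$ and shows that $|U|=O(1)$. Thus all but $O(n)$ edges are twin edges. Each vertex lies in $O(n)$ twin edges, so $\Delta(H)=O(n)$. ∎

## 3. Edges as matroids

From now on $d\ge3$ and $H$ is a nonempty $d$-admissible hypergraph. We write $B-x$ and $B+y$ for deleting and adding an element. The *facets* of a $d$-set are its $(d-1)$-subsets.

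### Tools

For a $j$-graph $F$ on $n$ points, put $\|F\|=j!\,|F|/n^j$. Let $\partial_iF$ be the family of $i$-subsets of its edges. The *shadow* of $F$ is $\partial_{j-1}F$. The Loomis–Whitney inequality [10], applied to ordered edges and iterated, gives
$$\|F\|\le\|\partial_iF\|^{j/i}\qquad(1\le i<j).\tag{3}$$
Consequently, if $j$-graphs $F_1,F_2,\dots$ have pairwise disjoint shadows, then
$$\sum_i\|F_i\|\le\max_i\|F_i\|^{1/j}\sum_i\|\partial_{j-1}F_i\|\le\max_i\|F_i\|^{1/j}.\tag{4}$$

Call $K$ a *kernel* if there are $2d+1$ edges of $H$ whose pairwise intersections all equal $K$. Given $f\in H$, one of these edges meets $f$ only inside $K$. Hence
$$|K|\ne d-1\quad\text{and}\quad|K\cap f|\ne d-1\ \text{ for all }f\in H.\tag{5}$$

We use the following consequence of Füredi's delta-system theorem [5].

**Füredi's theorem.** Every $F\subseteq H$ has a subfamily $F^*$ with $|F|=O(|F^*|)$ such that, for each $e\in F^*$, the family $\{e\cap f:f\in F^*,\,f\ne e\}$ consists of kernels and is closed under intersection.

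The next lemma is due to Frankl and Katona [4]. Its use in this setting, including the case of equality, comes from [3]. We include the short proof.

**Lemma 5.** Let $A_1,\dots,A_m$ be subsets of a finite set $Y$, not necessarily distinct, with $|\bigcap_{i\in I}A_i|\ne|I|-1$ for all nonempty $I$. Then $m\le|Y|$. If $m=|Y|$, then the sets cover $Y$, and $\deg y=|A_i|$ whenever $y\in A_i$. Here $\deg y=|\{i:y\in A_i\}|$.

*Proof.* Use induction on $|Y|$. All the $A_i$ are nonempty. Let $y\in A_i$. The sets $(A_i\cap A_j)-y$, for $j\ne i$ with $y\in A_j$, satisfy the hypothesis in $A_i-y$. So $\deg y\le|A_i|$. Therefore
$$m=\sum_i\sum_{y\in A_i}\frac1{|A_i|}\le\sum_i\sum_{y\in A_i}\frac1{\deg y}=\Big|\bigcup_iA_i\Big|\le|Y|.$$
The statement about equality follows from this chain. ∎

### Regular edges

Call $e\in H$ *regular* if there is an intersection-closed family $\mathcal J_e$ of kernels contained in $e$ such that every $(d-1)$-subset of $e$ lies in a member of $\mathcal J_e$.

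Apply Füredi's theorem to the irregular edges. Each member of $F^*$ then has a $(d-1)$-subset lying in no other member. Hence
$$\text{all but }O(n^{d-1})\text{ edges are regular.}\tag{6}$$

For a subset $D$ of an edge, let $\overline D$ be the intersection of all edges of $H$ containing $D$. Recall that a cocircuit of a matroid is the complement of a hyperplane.

**Lemma 6.** Let $e$ be regular. The $d$-subsets of $e$ that lie in no other edge are the bases of a matroid $M_e$ on $e$. It has the following properties.

(a) Every proper flat is a kernel. In particular, no flat has size $d-1$.

(b) Every independent $(d-1)$-set $D$ spans the hyperplane $\overline D$.

(c) For every basis $B$, the sets $A_x=\operatorname{cl}(B-x)\setminus B$, $x\in B$, cover $e\setminus B$, and $\deg y=|A_x|$ whenever $y\in A_x$.

(d) Every cocircuit is disjoint from some circuit. A circuit and a cocircuit that are disjoint have the same size.

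*Proof.* Call a subset of $e$ *covered* if it lies in a member of $\mathcal J_e$. The set $e$ is uncovered. Let $B$ be a minimal uncovered set, so $|B|\ge d$. For $x\in B$, let $K_x$ be the least member of $\mathcal J_e$ containing $B-x$. Then $x\notin K_x$.

Choose a $d$-set $B_0\subseteq B$. Put $R=e\cap\bigcap_{x\in B\setminus B_0}K_x$, and put $A_x=(K_x\cap R)\setminus B$ for $x\in B_0$. For nonempty $I\subseteq B_0$, the set
$$R\cap\bigcap_{x\in I}K_x=(B_0\setminus I)\cup\bigcap_{x\in I}A_x\tag{7}$$
is a kernel. By (5), the sets $A_x$ satisfy the hypothesis of Lemma 5 in $e\setminus B$. So $d\le2d-|B|$. Thus $B=B_0$, $R=e$, and equality holds in Lemma 5. The minimal uncovered sets are therefore exactly the uncovered $d$-sets.

Fix $x\in B$. Let $L$ be either a member of $\mathcal J_e$ containing $B-x$, or a set $K_x\cap f$ with $B-x\subseteq f\in H$. Replace $A_x$ by $A_x'=L\setminus B$. By (5), and (7) with $L$ in place of $K_x$, the hypothesis of Lemma 5 still holds.

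The sets $A_x$ and $A_x'$ are nonempty and nested. A common element has the same degree in both systems, so the equality case gives $|A_x'|=|A_x|$. Hence $L=K_x$. This proves two facts:

- $K_x$ is the only member of $\mathcal J_e$ containing $B-x$.
- Every edge containing $B-x$ contains $K_x$. As $K_x$ is a kernel, $K_x=\overline{B-x}$.

The sets $A_x$ cover $e\setminus B$, so by the second fact $e$ is the only edge containing $B$. A covered set, on the other hand, lies in several edges. So the uncovered $d$-sets are exactly those named in the lemma.

By the first fact, $B-x+y$ is uncovered exactly when $y\in e\setminus K_x$. Every uncovered $d$-set contains such a $y$. This verifies the basis exchange axiom and shows that $\operatorname{cl}(B-x)=K_x$. Parts (b) and (c) follow. So does (a), since proper flats are intersections of hyperplanes.

For (d), each hyperplane $K_x$ is dependent because $A_x\ne\emptyset$. Suppose that a circuit $C$ lies in a hyperplane $K$, and let $y\in C$. Choose a basis $B$ and $x\in B$ with $C-y\subseteq B-x$ and $K=K_x$. Then $y\in A_x$ and $C=\{y\}\cup\{u\in B:y\notin A_u\}$. Therefore
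$$|C|=d+1-\deg y=d+1-|A_x|=|e\setminus K|.\qquad∎$$

Let $U_{r,m}$ denote the uniform matroid of rank $r$ on $m$ elements.

**Lemma 7.** Every regular edge has one of the following types.

| Type | $M_e$ | Number of bases |
|---|---|---|
| star | $U_{d,d}\oplus U_{0,d}$ | $1$ |
| thick | direct sum of $d$ copies of $U_{1,2}$, with $d$ even | $2^d$ |
| mixed | $U_{1,d}\oplus U_{d-1,d}$ | $d^2$ |
| simple | no loops or parallel elements | at least $d(2d-1)$ |

For $d=3$ the simple type does not occur. For $d=6$ it has at least $220$ bases.

*Proof.* We use Lemma 6(c), with $Y=e\setminus B$. A loop has degree $d$, which forces $A_x=Y$ for all $x$. This gives the star type.

Suppose that there are no loops, but some $u$ has a parallel element. Choose a basis $B\ni u$. The parallel element lies in exactly the sets $A_x$ with $x\ne u$. So each of these sets has size $d-1$, say $A_x=Y-x'$. There are two cases.

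- All the $x'$ equal one element $w$. Then the elements of $Y-w$ are parallel to $u$. Also $w\in A_u$, so $B-u+w$ is a circuit. This is the mixed type.
- Otherwise every element of $Y$ lies in some $A_x$ with $x\ne u$. It therefore has degree $d-1$ and is parallel to an element of $B$. Each $x\in B-u$ is parallel only to $x'$, and the one remaining element of $Y$ is parallel to $u$. This is the thick type, and $d$ is even by Lemma 6(a).

Now let the smallest circuit have size $g\ge3$. By Lemma 6(d), all cocircuits have size at least $g$. So at least $g+j-1$ elements lie outside any flat of rank $d-j$, for $j\ge1$. Choosing an ordered basis one element at a time, we find at least
$$\frac{2d(2d-1)\cdot d(d-1)\cdots3}{d!}=d(2d-1)$$
bases.

If $d=3$, every line has exactly three points, since no flat has size two and cocircuits have size at least three. This is impossible on six points.

If $d=6$ and $g\ge4$, the same count gives at least $12\cdot11\cdot10\cdot6\cdot5\cdot4/6!=220$ bases.

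Finally, let $d=6$ and $g=3$, and let $L$ be a line with at least three points. The matroid $M_e/L$ is loopless of rank 4. By Lemma 6(d), all circuits of its dual have size three. In the dual, distinct lines with at least three points are disjoint, since otherwise there would be a circuit of size four. So the dual is a direct sum of such lines, and
$$M_e/L=\bigoplus_{i=1}^jU_{m_i-2,m_i},\qquad\sum_i(m_i-2)=4,\qquad|L|=8-2j.$$
Thus $j\le2$. If $j=2$, then $|L|=4$ and some $m_i\ge4$. Then $M_e/L$ has a one-element flat, so $M_e$ has a flat of size five, contrary to Lemma 6(a). Hence $|L|=6$ and $M_e/L=U_{4,6}$. This gives at least $15\cdot15=225$ bases. ∎

From now on a *basis* means a basis of some $M_e$, and it inherits the type of $e$. Each basis lies in just one edge. The *apex* of a mixed basis is its element in the summand $U_{1,d}$.

### Labelling the $(d-1)$-sets

Suppose that a $(d-1)$-set $D$ is independent in $M_e$. The restriction $M_e|\overline D$ does not depend on $e$, because its bases are exactly the $(d-1)$-sets $D'\subseteq\overline D$ with $\overline{D'}=\overline D$. Indeed, an independent $D'$ satisfies this equality by Lemma 6(b). A dependent $D'$ lies in a smaller flat, which is a kernel and so contains $\overline{D'}$.

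We may therefore label the $(d-1)$-sets as follows.

- $D$ is *thick* if this restriction is a direct sum of copies of $U_{1,2}$.
- $D$ is *pointed at $v$* if the restriction is $U_{1,d}\oplus U_{d-2,d-2}$ and $v$ is the element of $D$ in the first summand.
- Every other $(d-1)$-subset of $V$ is *plain*.

Lemma 7 gives the following at once.

**Lemma 8.** All facets of a thick basis are thick. All facets of a star basis or a simple basis are plain. If $B$ is a mixed basis with apex $v$, then $B-v$ is plain and all other facets are pointed at $v$.

Let $\Delta_d\le\Delta(H)$ be the largest number of edges containing a common $d$-set. If $D$ is a facet of a star basis, then $\overline D\setminus D$ is the set of loops of its edge. Group the star bases by this set of loops. The groups have disjoint shadows and size at most $\Delta_d$. By (4) and (6),
$$\text{the number of edges that are irregular or of star type is }O(\Delta_d^{1/d}n^{d-1}).\tag{8}$$

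## 4. Proof of Theorem 3

**Upper bound.** By Lemma 7, every regular edge not of star type has at least $d^2$ bases. Hence (8) gives
$$|H|\le d^{-2}\binom nd+O(\Delta_d^{1/d}n^{d-1}).$$

**Lower bound.** Split $V$ into $X$ and $Y$, with $|Y|\sim n/d$ and $Y$ partitioned into blocks of size $d$. Identify $X$ with $\mathbb Z_{|X|}$. Following Graham and Sloane [11], let $\mathcal A$ be a largest family of $d$-subsets of $X$ with a common sum. Then $|\mathcal A|\ge\binom{|X|}d/|X|$, and distinct members share at most $d-2$ points.

Take all edges $A\cup C$, where $A\in\mathcal A$ and $C$ is a block. Two edges with the same $A$ or the same $C$ share at least $d$ vertices. Any other two share at most $d-2$. The maximum degree is $O(n^{d-1})$, and the number of edges is at least
$$(1-o(1))\frac{|X|^{d-1}}{d!}\cdot\frac{|Y|}d=\Big(\frac{(1-1/d)^{d-1}}{d^2}-o(1)\Big)\binom nd.$$

**The case $d=3$.** Only the star and mixed types occur. Direct each pair pointed at $v$ towards $v$. By Lemma 8, a mixed basis induces exactly two arcs, which have a common head. Falgas-Ravry and Vaughan [8] proved (with the arcs reversed) that an oriented graph has at most $(2\sqrt3-3+o(1))\binom n3$ such triples. Each mixed edge has nine bases, so (8) gives $\theta_3\le(2\sqrt3-3)/9$.

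For the lower bound we imitate their iterated construction. Let $y=(\sqrt3-1)/2$. Take disjoint sets $V_1,\dots,V_J$ with $|V_i|\sim(1-y)y^{i-1}n$, each partitioned into blocks of size three. In $V_i$ take a family $\mathcal A_i$ as above, and delete its $O(n)$ triples that contain two points of one block.

The edges are the sets $A\cup C$, where $A\in\mathcal A_i$ and $C$ is a block in some $V_j$ with $j>i$. Two edges with the same $i$ behave as before. Two edges with different $i$ share $0$, $1$ or $3$ vertices. The maximum degree is $O(n^2)$. As $n\to\infty$ and then $J\to\infty$, the number of edges divided by $\binom n3$ tends to
$$\frac19\cdot\frac{3y(1-y)^2}{1-y^3}=\frac{2\sqrt3-3}9.\qquad∎$$

## 5. Stability for $d=4$ and $d=6$

For these $d$, a mixed edge has no more bases than a thick one, so counting bases is not enough. We add a sum of squares, in the style of Razborov's flag algebras [12].

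Let $\nu$ be the number of $d$-subsets of $V$ that are not thick bases.

**Proposition 9.** For $d\in\{4,6\}$,
$$|H|\le2^{-d}\binom nd-\frac{\nu}{400d^2}+O(\Delta_d^{1/d}n^{d-1}).$$

*Proof.* For a $d$-set $X$, put $w(X)=d^2/b$ if $X$ is a basis of a non-star edge with $b$ bases. Otherwise put $w(X)=0$. Then $d^{-2}\sum_Xw(X)$ is the number of regular non-star edges.

Let $\chi(X)=1$ if $X$ is a mixed basis, and $\chi(X)=0$ otherwise. For a $(d-1)$-set $D$, let $q(D)$ be the average of $\chi(X)$ over the $n-d+1$ sets $X\supset D$. Set
$$\kappa=0.088,\qquad\alpha=1/\sqrt{76},\qquad\beta=\kappa/(2\alpha).$$
Then $2\beta^2=38\kappa^2<0.295$. For $v\in D$ define
$$g(D,v)=\begin{cases}\alpha&\text{if $D$ is plain},\\-\beta\sqrt{q(D)}&\text{if $D$ is pointed at $v$},\\0&\text{otherwise.}\end{cases}$$
Finally, with the first sum taken over ordered pairs, put
$$\Phi(X)=w(X)+\sum_{\substack{i,j\in X\\i\ne j}}g(X-j,i)\,g(X-i,j)+\kappa\sum_{\substack{D\subset X\\D\text{ pointed}}}\frac{q(D)-\chi(X)}{1+\sqrt{q(D)}}.$$

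Sum over all $X$. The last term contributes zero, by the definition of $q$. The middle term contributes
$$\sum_{|S|=d-2}\Big[\Big(\sum_{v\notin S}g(S+v,v)\Big)^2-\sum_{v\notin S}g(S+v,v)^2\Big]\ge-O(n^{d-1}).$$
So $\sum w\le\sum\Phi+O(n^{d-1})$.

A thick basis has $\Phi=d^2/2^d$, which is $1$ for $d=4$ and $0.5625$ for $d=6$. By (8), it suffices to show that every other $X$ satisfies
$$\Phi(X)\le0.75\quad(d=4),\qquad\Phi(X)\le0.56\quad(d=6).\tag{9}$$

If $X$ is a mixed basis, Lemma 8 shows that each of its $d-1$ pointed facets contributes
$$-\kappa\sqrt q+\kappa\,\frac{q-1}{1+\sqrt q}=-\kappa.$$
So $\Phi(X)=1-(d-1)\kappa$, which is $0.736$ for $d=4$ and $0.56$ for $d=6$.

Now let $X$ be neither a thick nor a mixed basis, and let it have $p$ plain facets. Call $\{i,j\}\subset X$ a *couple* if $X-i$ is pointed at $j$ and $X-j$ is pointed at $i$. Distinct couples are disjoint. We claim that
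$$\sum_{\text{couples }\{i,j\}}\sqrt{q(X-i)\,q(X-j)}\le1.\tag{10}$$
Let $i$ and $k$ lie in different couples. No $v\notin X$ makes both $X-i+v$ and $X-k+v$ mixed bases. Otherwise, by Lemma 8, their common facet would be pointed both at the partner of $i$ and at the partner of $k$. From each couple choose an element $i$ maximising $q(X-i)$. Since $\chi(X)=0$, the chosen values sum to at most 1. This proves (10).

Put $\varphi(p)=p(p-1)/76+0.044(d-p)$, a convex function of $p$. Discard the negative products in $\Phi$, and use $q/(1+\sqrt q)\le1/2$.

If $X$ has a couple, then $w(X)=0$ and $p\le d-2$. By (10),
$$\Phi(X)\le2\beta^2+\max\{\varphi(0),\varphi(d-2)\}<\begin{cases}0.295+0.176&(d=4),\\0.295+0.264&(d=6).\end{cases}$$
If $X$ has no couple, Lemma 7 gives
$$\Phi(X)\le w(X)+\max\{\varphi(0),\varphi(d)\}\le\begin{cases}16/28+0.176<0.75&(d=4),\\36/220+30/76<0.56&(d=6).\end{cases}$$
This proves (9). ∎

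## 6. Proof of Theorem 2

Suppose that $|H|\ge\binom{\lfloor n/2\rfloor}d=2^{-d}\binom nd-O(n^{d-1})$ and $\Delta_d\le cn^d$, where $c$ is small. We show that $H$ is a thick clique.

### Step 1. We have $\nu=O(n^{d-1})$

Proposition 9 gives $\nu=O(c^{1/d}n^d)$. A non-thick $(d-1)$-set lies in no thick basis, so there are $O(\nu/n)$ such sets. By Lemma 8 and (3), the number of non-thick bases is $O(\nu(\nu/n^d)^{1/(d-1)})$. For small $c$ this is at most $2^{-d-1}\nu$. By (6),
$$|H|\le2^{-d}\Big(\binom nd-\nu\Big)+2^{-d-1}\nu+O(n^{d-1}),$$
and the claim follows.

### Step 2. Choosing the pairs

Given a matching $\mathcal M$ on $V$, call its pairs *teams*, as in [2]. A set of $d$ teams is *missing* if its union is not an edge. Let $\mu(\mathcal M)$ count the missing sets and $z(\mathcal M)$ the uncovered vertices. We first find a matching with $\mu=O(n^{d-1})$ and $z=O(1)$.

For $x\ne y$, let $\mathcal L_{xy}$ consist of the $(d-1)$-sets $R$ such that $R+x$ is a thick basis in whose matroid $x$ is parallel to $y$. Then $\mathcal L_{xy}=\mathcal L_{yx}$. For fixed $x$ these families have disjoint shadows. Indeed, if $S$ is in the shadow of $\mathcal L_{xy}$, then the matroid on $\overline{S+x}$ determines $y$.

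Write $\sum_y\|\mathcal L_{xy}\|=1-\varepsilon_x$. Then $\varepsilon_x\ge0$, and $\sum_x\varepsilon_x=O(1)$ by Step 1. By (4),
$$\max_y\|\mathcal L_{xy}\|\ge(1-\varepsilon_x)^{d-1}\ge1-d\varepsilon_x.$$
So the pairs with $\|\mathcal L_{xy}\|>1/2$ form a matching that covers all but $O(1)$ vertices. Moreover, in all but $O(n^{d-1})$ thick bases, every element is parallel to its teammate. Hence at least $2^{-d}\binom nd-O(n^{d-1})$ edges are unions of teams, as required.

Fix a small $\eta>0$. Constants in $O(\cdot)$ will not depend on $\eta$, while those in $O_\eta(\cdot)$ may. Choose $\mathcal M$ to minimise $\mu(\mathcal M)+\eta n^{d-1}z(\mathcal M)$. Let it have $N$ teams and uncovered set $Z$. Then
$$\mu=O(n^{d-1}),\qquad z=|Z|=O(1/\eta).$$

For a team $y$, let $\delta_yn^{d-1}$ be the number of missing sets containing $y$. Thus $\sum_y\delta_yn^{d-1}=d\mu$. For distinct $u,v\in Z$, let $\mathcal B_{uv}$ consist of the sets of $d-1$ teams that form an edge together with $u$ and $v$. Deleting or adding one pair cannot improve $\mathcal M$, so
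$$\delta_y\le2\eta,\qquad|\mathcal B_{uv}|\le\binom N{d-1}-2\eta n^{d-1}.\tag{11}$$

Partition $H$ into four parts:

- $H_0$: unions of $d$ teams, so that $|H_0|=\binom Nd-\mu$;
- $H_1$: edges made of $d-1$ teams, one vertex of $Z$ and one vertex of another team;
- $H_2$: edges made of $d-1$ teams and two vertices of $Z$;
- $H_3$: all other edges.

### Step 3. Bounding $H_1$ and $H_3$

We prove that
$$|H_1|+|H_3|\le\mu/2+O_\eta(n^{d-2}),\quad\text{with no error term if }z\le1.\tag{12}$$

Call a set $T$ of teams *dead* if some edge $f$ meets every team of $T$ and $|f\cap\bigcup T|=d-1$. Completing $T$ to $d$ teams with teams disjoint from $f$ always gives a missing set. By double counting, a team $y$ lies in $O(\delta_yn^{j-1})$ dead sets of size $j$.

**The part $H_1$.** Put $s=d/2-1$. Fix a vertex of $Z$ and a vertex of a team $y$, and consider the edges of $H_1$ with these two single vertices. In each of them, any $s$ of the $2s+1$ whole teams form a dead set together with $y$. By (3), there are $O(\delta_y^{2+1/s}n^{d-1})$ such edges. Summing and using (11),
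$$|H_1|=O(z\eta^{1+1/s}\mu)=O(\eta^{1/s}\mu).$$

**Spoiled sets.** Call a set of teams containing $y$ *$y$-spoiled* if some edge meets all its teams and contains exactly one vertex of $y$.

A $y$-spoiled set of $d-1$ teams contains a dead set containing $y$. To see this, note that the edge meets these teams in one or two vertices each, and meets $y$ in one. So the subset sums of these intersection sizes take every value up to their total, and in particular the value $d-1$. Since $d-1$ is odd, such a subset includes a team met in one vertex. If necessary, exchange that team for $y$.

Hence there are $O(\delta_yn^{d-2})$ $y$-spoiled sets of size $d-1$. Deleting a team other than $y$ from a $y$-spoiled $d$-set leaves a $y$-spoiled set. Applying (3) to these $d$-sets with $y$ removed, we see that they number $O(\delta_y^{1+1/(d-2)}n^{d-1})$. Summing over $y$, there are
$$O(n^{d-2})\text{ spoiled $(d-1)$-sets}\quad\text{and}\quad O(\eta^{1/(d-2)}\mu)\text{ spoiled $d$-sets.}\tag{13}$$

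**The part $H_3$.** Apply Füredi's theorem to $H_3$. Each $f\in F^*$ has a subset $B_f$ of size at most $d$ that lies in no other member of $F^*$. Indeed, either some $(d-1)$-subset has this property, or $f$ is regular and we take a basis. The sets $B_f$ are distinct, so it suffices to count them.

Suppose first that $f$ meets at least $d$ teams. Choose a set $Q$ of $d$ such teams, including all those that meet $B_f$. Since $f\notin H_0$, the set $Q$ is spoiled. Also $B_f\subseteq Z\cup\bigcup Q$.

If $z\le1$, this applies to every $f$, and (13) gives $|F^*|=O(\eta^{1/(d-2)}\mu)$. For arbitrary $z$, the same bound holds for those $f$ that meet at least $d$ teams and have $B_f\cap Z=\emptyset$.

Every remaining $f$ meets $Z$, and the set $R$ of teams meeting $B_f$ has size at most $d-1$. If $|R|=d-1$, then $R$ is spoiled, since otherwise $f\in H_1\cup H_2$. So there are $O(n^{d-2})$ choices of $R$, and $O_\eta(1)$ choices of $B_f$ for each. Taking $\eta$ small proves (12).

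### Step 4. Conclusion

If $z\le1$, then $N=\lfloor n/2\rfloor$ and $H_2=\emptyset$. By (12), $|H|\le\binom Nd-\mu/2$. Hence $\mu=0$ and $H=H_0$ is a thick clique.

It remains to exclude $z\ge2$. Let $u,v,w\in Z$ be distinct. Members $R\in\mathcal B_{uv}$ and $R'\in\mathcal B_{uw}$ cannot share exactly $s$ teams, because their edges would then share $2s+1=d-1$ vertices.

So if an $s$-set $T$ lies in some $R'\in\mathcal B_{uw}$, every member of $\mathcal B_{uv}$ containing $T$ meets $R'\setminus T$. There are $O(n^{d-2-s})$ such members. After deleting $O_\eta(n^{d-2})$ members in total, we obtain families $\mathcal B'_{uv}$ such that $\partial_s\mathcal B'_{uv}$ and $\partial_s\mathcal B'_{uw}$ are always disjoint.

Put $x_{uv}=\|\mathcal B'_{uv}\|^{1/2}$, with densities taken on the $N$ teams. Put $\rho=\sqrt{1-\eta}$, which we may assume is at least $3/4$. Since $s/(2s+1)<1/2$, inequality (3) gives $x_{uv}\le\|\partial_s\mathcal B'_{uv}\|$. Together with (11), this yields
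$$\sum_vx_{uv}\le1\quad\text{for each }u,\qquad x_{uv}\le\rho.$$

We claim that $\sum_{\{u,v\}}x_{uv}^2\le\rho\lfloor z/2\rfloor$. For even $z$ this is immediate. Let $z$ be odd. The pairs with $x_{uv}>1/2$ form a matching, so some $w$ has $x_{uw}\le1/2$ for all $u$. For $u\ne w$, write $b=x_{uw}$. Then
$$\sum_{v\ne w}x_{uv}^2+2b^2\le(1-b)\min\{\rho,1-b\}+2b^2\le\rho.$$
The last inequality follows from $2b\le\rho$ when $b\le1/3$, and from $(1-b)^2+2b^2\le3/4$ when $1/3\le b\le1/2$. Summing over $u\ne w$ proves the claim.

The claim bounds $|H_2|$. Together with (12), it gives
$$|H|\le\binom Nd+\rho\Big\lfloor\frac z2\Big\rfloor\frac{N^{d-1}}{(d-1)!}+O_\eta(n^{d-2})<\binom Nd+\Big\lfloor\frac z2\Big\rfloor\binom N{d-1}\le\binom{\lfloor n/2\rfloor}d.$$
This contradiction completes the proof. ∎
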